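# The maximum number of Hamiltonian cycles in a cubic graph: a proof of Eppstein's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every edge of an $n$-vertex cubic graph lies in at most $2^{\lfloor n/3\rfloor}$ Hamiltonian cycles, which is sharp for every even $n\ge4$. We also prove that the total number of Hamiltonian cycles is at most $2^{n/3}$ unless $n\in\{4,6,10\}$, and we characterise equality. This settles a conjecture of Eppstein. The previous best bound was Gebauer's $O(1.276^n)$. For every even $n\ge34$, the maximum is exactly $2^{\lfloor n/3\rfloor}$.

## 1. Introduction

Graphs are simple unless called multigraphs. Let $h(G)$ be the number of Hamiltonian cycles of $G$, and let $h(G,e)$ be the number that contain the edge $e$. For even $n\ge4$, let $H(n)$ be the maximum of $h(G)$ over cubic graphs on $n$ vertices.

Eppstein [3] proved that $H(n)=O(2^{3n/8})=O(1.297^n)$ and constructed cubic graphs with $2^{n/3}\approx1.260^n$ Hamiltonian cycles. He conjectured that $2^{n/3}$ is the correct bound. The conjecture is usually quoted as $H(n)\le2^{n/3}$; see, for example, [5]. Gebauer [4] proved that $H(n)=O(1.276^n)$ and gave an algorithm that lists all Hamiltonian cycles in that time. To my knowledge, these are the best previous results.

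Write $K_4^-$ and $K_{3,3}^-$ for $K_4$ and $K_{3,3}$ with one edge deleted. Each has two vertices of degree 2, which are joined by two and four Hamiltonian paths, respectively. A *necklace* is a cubic graph formed by arranging one or more such beads cyclically and joining each bead to the next by an edge, called a *link*. Eppstein's examples are the necklaces with all beads $K_{3,3}^-$.

**Theorem 1.** If $G$ has $n$ vertices and maximum degree at most 3, then $h(G,e)\le2^{\lfloor n/3\rfloor}$ for every edge $e$. For every even $n\ge4$, equality holds for some edge of some cubic graph.

**Theorem 2.** Let $n\ge4$ be even.

1. If $n\notin\{4,6,10\}$, every cubic graph $G$ on $n$ vertices satisfies $h(G)\le2^{n/3}$. Equality holds exactly when $G$ is a necklace with all beads $K_{3,3}^-$.
2. $H(n)=2^{\lfloor n/3\rfloor}$ for all $n\ge34$ and for $n=12,18,24,28,30$.
3. $H(n)=3,6,6,12,24$ for $n=4,6,8,10,14$, respectively. In particular, the three exceptions in part 1 are necessary.

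For the five remaining orders $16,20,22,26,32$, we obtain only $2^{\lfloor n/3\rfloor}\le H(n)<2^{n/3}$.

**Corollary 3.** The Hamiltonian cycles of a cubic graph can be listed in time $2^{n/3}n^{O(1)}$ and polynomial space. The running time is optimal up to the polynomial factor.

**Method.** The starting point is a theorem of Araujo, Balogh and Wang [1]: a $C_4$-free bipartite graph with $v$ vertices and $m$ edges has at most $2^{(m-v/2)/3}$ perfect matchings. The complement of a Hamiltonian cycle in a cubic graph is a perfect matching, so their theorem gives Eppstein's bound for $C_4$-free bipartite graphs.

Section 2 uses their key idea. We normalise the number of matchings by an exponential weight, expand along vertices of degree 2, and use parity when the expansion disconnects the graph. Our weight also charges for connected components. Component weights, and the exponent $3n/10$ that appears below, occur in Xiao and Nagamochi's analysis of a travelling salesman algorithm [7].

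Section 3 removes short cycles by surgery on the cubic graph. Horak and Kim [6] use a similar surgery on 4-cycles to count perfect matchings. The proofs of Theorems 1 and 2 do not rely on the results of these papers.

## 2. Perfect matchings in subcubic graphs of girth at least five

Let $U$ be a graph with $v$ vertices, $m$ edges and $c$ components. Let $\operatorname{pm}(U)$ be its number of perfect matchings, with $\operatorname{pm}(\emptyset)=1$. Put
$$\beta(U)=m-v+c,\qquad \psi(U)=2\beta(U)+\frac v2,\qquad \lambda=2^{1/5}.$$
The cycle rank $\beta$ does not increase on passing to a subgraph, and $\psi$ is additive over components. For the numerical comparisons, note that
$$\lambda^{-1}\approx0.87055,\quad \lambda^{-2}\approx0.75786,\quad \lambda^{-3}\approx0.65975,\quad \lambda^{-4}\approx0.57435,\quad \lambda^{-5}=\tfrac12 .$$
We also put $\theta=\lambda^{-4}+\lambda^{-7}\approx0.95328$.

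**Proposition 4.** Suppose $U$ has maximum degree at most 3, no cycle of length 3 or 4, and no 3-regular component. Then $\operatorname{pm}(U)\le\lambda^{\psi(U)}$.

*Proof.* The hypotheses pass to subgraphs. We use induction on $v+m$, and may assume that $U$ is nonempty, connected and has a perfect matching.

By parity, a bridge lies in every perfect matching or in none. If there is a bridge, we delete its ends or the bridge itself, respectively, and apply induction. We may therefore assume:

$$\text{at least two edges leave every nonempty proper subset of }V(U).\tag{1}$$

If $U$ is a cycle, then $v\ge6$, so $\psi(U)\ge5$ and $\operatorname{pm}(U)=2=\lambda^5$. Assume from now on that $U$ is not a cycle.

We identify vertex sets with the subgraphs they induce. By (1), a proper subset with $b$ leaving edges has at most $b/2$ components.

### Step 1: even sets with two leaving edges

A *piece* is a vertex set $X$ of even size with exactly two leaving edges. It is connected. The ends $s,t\in X$ of the leaving edges are its *terminals*. They are distinct, since otherwise at most one edge would leave the nonempty set $X-s$. Define
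$$p(X)=\lambda^{-\psi(X)}\operatorname{pm}(X),\qquad q(X)=\lambda^{-\psi(X)}\operatorname{pm}(X-s-t).$$
Call $X$ *thin* if some terminal has degree 2 in $U$, and *thick* otherwise.

**Claim A.** A thin piece has $p,q\le\lambda^{-1}$. A thick piece has $p\le1$ and $q\le\lambda^{-3}$.

Deleting two vertices lowers $\psi$ by at least 1, so induction gives $p\le1$ and $q\le\lambda^{-1}$ for every piece. If $X$ is thin, a terminal has degree 1 in $X$. Its matching edge is forced, so $p\le\lambda^{-1}$.

If $X$ is thick, exactly three edges leave $X-s$, so $X-s$ is connected. Hence $\beta(X-s)=\beta(X)-1$, and $\psi(X-s-t)\le\psi(X)-3$. This proves Claim A.

**Claim B.** If the terminals of $X$ are not adjacent, then $q(X)\le\frac12$ or $p(X)\le\theta$.

As $\lambda^{-1}<\theta$, we may assume that $X$ is thick. Four edges leave $X-s-t$, so it has one or two components. If it has one, then $\psi(X-s-t)=\psi(X)-5$ and $q(X)\le\frac12$.

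Suppose it has two components $Y,Z$. Each has two leaving edges, and each is joined to both $s$ and $t$. Indeed, if $Y$ were joined twice to $s$, only one edge would leave $Y\cup\{s\}$.

If $|Y|$ and $|Z|$ are odd, then $q(X)=0$. Otherwise $Y$ and $Z$ are pieces, and $\psi(X)=\psi(Y)+\psi(Z)+3$. By parity, a perfect matching of $X$ matches $s$ and $t$ into the same component. Thus
$$q(X)=\lambda^{-3}p(Y)p(Z),\qquad p(X)=\lambda^{-3}\bigl(q(Y)p(Z)+p(Y)q(Z)\bigr).$$
Now apply Claim A.

- If both $Y$ and $Z$ are thin, then $q(X)\le\lambda^{-5}=\frac12$.
- If exactly one is thin, then $p(X)\le\lambda^{-3}(\lambda^{-1}+\lambda^{-4})=\theta$.
- If both are thick, then $p(X)\le2\lambda^{-6}=\lambda^{-1}<\theta$.

This proves Claim B.

**Claim C.** For every piece, $(p,q)$ is bounded coordinatewise by one of
$$T_1=(\lambda^{-1},\lambda^{-1}),\qquad T_2=(\tfrac32\lambda^{-3},\lambda^{-3}),\qquad T_3=(1,\,0.63).$$

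Thin pieces are bounded by $T_1$. Thick pieces with nonadjacent terminals are bounded by $T_2$ or $T_3$, by Claims A and B and the inequality $\theta<\frac32\lambda^{-3}$.

Let $X$ be thick with adjacent terminals $s,t$. Then $Y=X-s-t$ is a piece. Its terminals are nonadjacent because $U$ has no 4-cycle. We have $\psi(X)=\psi(Y)+3$, so
$$p(X)=\lambda^{-3}\bigl(p(Y)+q(Y)\bigr),\qquad q(X)=\lambda^{-3}p(Y).$$
If $q(Y)\le\frac12$, then $X$ is bounded by $T_2$. Otherwise $p(Y)\le\theta$ by Claim B. Then $q(X)\le\lambda^{-3}\theta<0.63$, and $X$ is bounded by $T_3$. This proves Claim C.

### Step 2: expansion along vertices of degree 2

Suppose that $S$ induces a path, that $b$ edges leave $S$, and that $U-S$ has $j$ components. Counting vertices and edges gives
$$\beta(U)-\beta(U-S)=b-j,\qquad \psi(U)-\psi(U-S)=2(b-j)+|S|/2.\tag{2}$$

The graph $U$ has minimum degree at least 2 and is neither cubic nor a cycle. So it contains a path $y\,x_1\cdots x_k\,y'$, with $k\ge1$, in which the $x_i$ have degree 2 and $y,y'$ have degree 3. Here $y\ne y'$ by (1). Put $P=\{x_1,\dots,x_k\}$.

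For $S=P$ we have $(b,j)=(2,1)$. For $S=P\cup\{y\}$ or $S=P\cup\{y'\}$ we have $(b,j)=(3,1)$.

If $k$ is odd, then (2) and induction give
$$\operatorname{pm}(U)=\operatorname{pm}(U-P-y)+\operatorname{pm}(U-P-y')\le2\lambda^{\psi(U)-5}=\lambda^{\psi(U)}.$$

If $k$ is even, put $R=U-P-y-y'$. Then
$$\operatorname{pm}(U)=\operatorname{pm}(U-P)+\operatorname{pm}(R).\tag{3}$$
By (2), $\psi(U-P)=\psi(U)-2-k/2$. Since $\beta(R)\le\beta(U-P-y)=\beta(U)-2$, we also have $\psi(R)\le\psi(U)-5-k/2$. For $k\ge4$, the right side of (3) is therefore at most $\theta\lambda^{\psi(U)}$.

Let $k=2$. Then $y$ and $y'$ are nonadjacent, so (2) applies to $P\cup\{y,y'\}$ with $b=4$. If $R$ is connected, then $\psi(R)=\psi(U)-8$, and we are done because $\lambda^{-3}+\lambda^{-8}<1$.

Otherwise $R$ has two components $X,Y$. As in Claim B, each is joined once to $y$ and once to $y'$. If their sizes are odd, then $\operatorname{pm}(R)=0$ and (3) finishes the proof.

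If their sizes are even, they are pieces and $\psi(U)=\psi(X)+\psi(Y)+6$. A perfect matching matches $y$ and $y'$ both into $P$, both into $X$, or both into $Y$. Hence
$$\lambda^{6-\psi(U)}\operatorname{pm}(U)=p(X)p(Y)+q(X)p(Y)+p(X)q(Y).$$
The right side is symmetric in $X$ and $Y$. Claim C bounds it as follows.

| Bounds for the two pieces | Upper bound |
|---|---|
| $T_1,T_1$ | $3\lambda^{-2}<2.274$ |
| $T_1,T_2$ | $4\lambda^{-4}=\lambda^6$ |
| $T_1,T_3$ | $2.63\,\lambda^{-1}<2.290$ |
| $T_2,T_2$ | $5.25\,\lambda^{-6}<2.286$ |
| $T_2,T_3$ | $3.445\,\lambda^{-3}<2.273$ |
| $T_3,T_3$ | $2.26$ |

Since $\lambda^6>2.297$, every entry is at most $\lambda^6$. ∎

From now on write
$$B(t)=2^{\lfloor t/3\rfloor}.$$
This function is nondecreasing and satisfies $B(t)=2B(t-3)$.

**Lemma 5.** Let $G$ be a 2-edge-connected, triangle-free cubic graph on $n\ge8$ vertices. If $G-e$ has no 4-cycle, then
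$$h(G,e)\le\operatorname{pm}(G-e)\le\min\{2^{3n/10},B(n)\}.$$

*Proof.* The complement of a Hamiltonian cycle through $e$ is a perfect matching of $U=G-e$. The graph $U$ is connected, with $\beta(U)=n/2$ and $\psi(U)=3n/2$. Proposition 4 gives $\operatorname{pm}(U)\le2^{3n/10}$.

We have $3n/10\le\lfloor n/3\rfloor$ for all $n\ge20$ and for $n=10,12,16,18$. It remains to consider $n=8$ and $n=14$.

A $v$-vertex graph without 3- or 4-cycles satisfies $\sum_x\deg(x)^2\le v(v-1)$, since any two vertices are joined by at most one path of length at most 2. It therefore has at most $\frac v2\sqrt{v-1}$ edges. For $v=2,4,6,8$, this allows at most $1,3,6,10$ edges. This excludes $n=8$, where $U$ would have 11 edges.

Let $n=14$, so that $U$ has 20 edges. Let $x$ be an end of $e$, with neighbours $y,z$ in $U$. A perfect matching containing $xy$ also contains $zw$ for one of the two neighbours $w\ne x$ of $z$. As $G$ is simple and triangle-free, $y,z,w$ all have degree 3 in $U$. The path $yxzw$ is induced in $U$, so deleting its vertices leaves a graph $R$ with 10 vertices and 12 edges.

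If $R$ has a perfect matching, it is connected. Otherwise it would split into two parts of even order and have at most $\max\{1+10,\,3+6\}$ edges. Thus $\psi(R)=11$, and $\operatorname{pm}(R)\le\lfloor2^{11/5}\rfloor=4$.

So at most 8 perfect matchings contain $xy$, and likewise at most 8 contain $xz$. Hence $\operatorname{pm}(U)\le16=B(14)$. ∎

## 3. Hamiltonian cycles through an edge

Our multigraphs have no loops. Cycles are edge sets, and two parallel edges form a cycle, called a *digon*. Let $d(G)$ be the least number of edges whose deletion makes $G$ simple.

### Three reductions

Let $G$ be a 2-edge-connected cubic multigraph on $n\ge4$ vertices. It has no triple edge. Its digons are vertex-disjoint, and there are $d(G)$ of them.

**Digons.** Let $u,v$ span a digon. Their outside neighbours are distinct, since $G$ has no bridge. Delete $u,v$ and join these neighbours by a new edge $f$, obtaining $G'$. Every Hamiltonian cycle of $G$ uses both edges leaving the digon and exactly one edge of the digon. Thus
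$$h(G)=2h(G',f),\qquad h(G,e)=h(G',f)\ \text{ for }e\text{ in the digon}.\tag{4}$$

**Triangles.** Suppose $G\ne K_4$ is simple and has a triangle $T$. Contracting $T$ gives a cubic multigraph $G/T$ on $n-2$ vertices with $d(G/T)\le1$. Contraction is a bijection on Hamiltonian cycles. A Hamiltonian cycle uses an edge of $T$ exactly when it uses the edge leaving $T$ at the opposite vertex. So for every edge $e$ there is an edge $e'$ with $h(G,e)=h(G/T,e')$.

**Four-cycles.** Suppose $G$ is simple and triangle-free, $n\ge8$, and $G$ is not the cube. Let $C=v_1v_2v_3v_4$ be a 4-cycle, and let $u_i$ be the neighbour of $v_i$ outside $C$. Then $u_i\ne u_{i+1}$, with indices modulo 4. Put $W=G-V(C)$ and form two cubic multigraphs on $n-4$ vertices by adding *new* edges:
$$G_1=W+u_1u_2+u_3u_4,\qquad G_2=W+u_2u_3+u_4u_1.$$

The edges of $C$ omitted by a Hamiltonian cycle of $G$ form a nonempty matching. So the cycle meets $C$ in one three-edge path or in two opposite edges. Replace each such path from $v_i$ to $v_j$, together with $u_iv_i$ and $v_ju_j$, by the new edge $u_iu_j$.

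This gives a bijection from the Hamiltonian cycles of $G$ to the pairs $(i,D)$ in which $D$ is a Hamiltonian cycle of $G_i$ using at least one new edge. Consequently,
$$h(G)=h(G_1)+h(G_2)-2h(W).\tag{5}$$

Neither $G_i$ has a triple edge, since that would give $G$ a six-vertex component. Every digon of $G_i$ contains a new edge, so $d(G_i)\le2$.

Suppose $d(G_1)=2$. Then the $u_i$ are distinct, and $W$ already contains edges $u_1u_2$ and $u_3u_4$. As $G$ is not the cube, $d(G_2)\le1$. A Hamiltonian cycle of $G_1$ uses exactly one edge from each digon, and the two choices are free. Hence $h(G_1)=4h(W)$, and
$$h(G)=\tfrac12h(G_1)+h(G_2).\tag{6}$$
The case $d(G_2)=2$ is symmetric.

By the same arguments, (5) holds for cycles through a fixed edge $e\in E(W)$. So does (6), provided that $e$ lies in neither digon of $G_1$.

### The induction

**Proposition 6.** Every edge $e$ of a cubic multigraph $G$ on $n$ vertices satisfies
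$$h(G,e)\le B\bigl(n+d(G-e)\bigr).$$

*Proof.* We use induction on $n$. We may assume that $G$ is 2-edge-connected, since otherwise $h(G)=0$. If $n=2$, then $d(G-e)=1$ and $h(G,e)=2=B(3)$. For $K_4$, $K_{3,3}$ and the cube, $h(G,e)$ equals $2$, $4$ and $4$, as required. Assume that $G$ is none of these.

*Case 1: $G$ has a digon.* If $e$ lies in a digon, reduce that digon. Then $G'-f$ is a subgraph of $G-e$, so (4) gives
$$h(G,e)\le B\bigl(n-2+d(G-e)\bigr).\tag{7}$$
Otherwise reduce any digon. Then $d(G'-f)=d(G-e)-1$, and
$$h(G,e)\le2h(G',f)\le2B\bigl(n-3+d(G-e)\bigr)=B\bigl(n+d(G-e)\bigr).$$

*Case 2: $G$ is simple and has a triangle $T$.* Then $h(G,e)=h(G/T,e')\le B(n-1)$.

*Case 3: $G$ is simple and triangle-free, and $G-e$ has a 4-cycle $C$.* Apply the four-cycle reduction to $C$.

Suppose first that $e$ leaves $C$, say $e=u_1v_1$. Let $e_1$ be the new edge $u_1u_2$ of $G_1$, and let $e_2$ be the new edge $u_4u_1$ of $G_2$. Then $d(G_i-e_i)\le1$, and the bijection gives
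$$h(G,e)=h(G_1,e_1)+h(G_2,e_2)\le2B(n-3)=B(n).$$

Now suppose $e\in E(W)$. If $d(G_i-e)\le1$ for both $i$, then (5) gives the same bound. Otherwise, say $d(G_1-e)=2$. Then $e$ lies in neither digon of $G_1$, and (6) gives
$$h(G,e)\le\tfrac12B(n-2)+B(n-3)\le B(n).$$

*Case 4: none of the above holds.* Lemma 5 applies. ∎

**Proof of Theorem 1.** We may assume that $G$ is Hamiltonian and is not a cycle. Suppress its $k\ge0$ vertices of degree 2. The result is a cubic multigraph on $n-k$ vertices with $d\le k$. Hamiltonian cycles through $e$ map injectively to Hamiltonian cycles through the corresponding edge. Proposition 6 gives $h(G,e)\le B(n)$.

For sharpness, write $n=6a+4b$ with $a\ge0$ and $b\in\{0,1,2\}$. In a necklace with $a$ beads $K_{3,3}^-$ and $b$ beads $K_4^-$, each link lies in $4^a2^b=B(n)$ Hamiltonian cycles. ∎

## 4. Proof of Theorem 2

A Hamiltonian cycle uses two of the three edges at any vertex. If $n\ge4$, it also uses both edges leaving any digon. Proposition 6 therefore gives, for cubic multigraphs with $n\ge4$,
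$$h(G)\le\tfrac32B(n+d(G)),\qquad\text{and}\qquad h(G)\le B(n+d(G))\ \text{ if }d(G)>0.\tag{8}$$
In particular,
$$B(n)\le H(n)\le\tfrac32B(n).\tag{9}$$

Replacing a vertex of a cubic graph by $K_{2,3}$ adds four vertices and doubles $h$. Starting from $h(K_4)=3$ and $h(K_{3,3})=6$, we attain the upper bound in (9) for $n=4,6,8,10,14$. This proves part 3.

### Bounds according to girth

Let $G$ be a Hamiltonian cubic graph on $n\ge12$ vertices.

**(a) Girth 3.** The triangle reduction and (8) give
$$h(G)\le\max\{H(n-2),\,B(n-1)\}.$$

**(b) Girth 4.** By (5), (6) and (8), we have $h(G)\le t_1+t_2$, where
$$t_i=\begin{cases}H(n-4)&\text{if }d(G_i)=0,\\ B(n-3)&\text{if }d(G_i)=1,\\ \frac12B(n-2)&\text{if }d(G_i)=2.\end{cases}$$
The last two values are always at most $\frac12B(n)$.

**(c) Girth at least 5.** Lemma 5 gives $h(G)\le\frac32\lfloor2^{3n/10}\rfloor$. Since $\frac32<2^{3/5}$, this is less than $2^{n/3}$ for $n\ge18$. It is less than $B(n)$ whenever $\lfloor n/3\rfloor-3n/10\ge3/5$, that is, for
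$$n\equiv0,\ n\ge18;\qquad n\equiv4,\ n\ge28;\qquad n\equiv2,\ n\ge38\pmod 6.$$
For $n=16$ it gives $h(G)\le40<2^{16/3}$.

For $n=12$ we show that $h(G)\le15<B(12)$. A cubic graph of girth at least 6 has at least 14 vertices, so $G$ has a 5-cycle $C$. The matching complementary to a Hamiltonian cycle contains one or two edges of $C$, with five choices in each case. The other vertices of $C$ must be matched along their leaving edges. This leaves four or six vertices to be matched, respectively.

In a graph of girth at least 5, four vertices span at most one perfect matching. Six vertices span at most two, since two distinct ones form a chordless 6-cycle. Hence $h(G)\le5+10=15$.

### The three residue classes

**Suppose $n\equiv0\pmod6$ and $n\ge12$.** By (9), $H(n-2)\le\frac34B(n)$ and $H(n-4)\le\frac38B(n)$. Also $B(n-1)=B(n-2)=\frac12B(n)$. So (a)–(c) give $H(n)=B(n)$. Moreover, $h(G)=B(n)$ is possible only in case (b), with $d(G_1)=d(G_2)=1$.

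**Suppose $n\equiv4\pmod6$ and $n\ge16$.** By (9), $H(n-2)\le\frac34B(n)$. By the previous paragraph, $H(n-4)=\frac12B(n)$. So $h(G)\le B(n)$ in cases (a) and (b). Together with (c), this gives $H(n)<2^{n/3}$, and $H(n)=B(n)$ when $n\ge28$.

**Suppose $n\equiv2\pmod6$.** For every such $n\ge8$, (9) gives $H(n)\le\frac32\cdot2^{(n-2)/3}<2^{n/3}$. If $n\ge38$, the two previous paragraphs give $H(n-2)=B(n)$ and $H(n-4)=\frac12B(n)$. Then (a)–(c) give $H(n)=B(n)$.

This proves part 2 and the inequality in part 1.

### The case of equality

In a necklace with at least two beads, every Hamiltonian cycle uses every link. If all beads are $K_{3,3}^-$, there are therefore exactly $2^{n/3}$ Hamiltonian cycles.

Conversely, suppose $h(G)=2^{n/3}$ with $n\notin\{4,6,10\}$. Then $6\mid n$ and $n\ge12$. We use induction on $n$. As shown above, $G$ has girth 4 and both $G_1$ and $G_2$ have a digon.

We first show that $G$ contains $K_{3,3}^-$. If the two new edges of some $G_i$ are parallel, then $u_1=u_3$ and $u_2=u_4$, so $V(C)\cup\{u_1,u_2\}$ spans a copy. Otherwise, by symmetry, $u_1u_2$ and $u_2u_3$ are edges of $G$. If $u_1=u_3$, then $V(C)\cup\{u_1,u_2\}$ again spans a copy.

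If $u_1\ne u_3$, then $V(C)\cup\{u_1,u_2,u_3\}$ spans a cube minus a vertex. This subgraph is induced because $G$ is triangle-free. Three edges leave it, and any two of its degree-2 vertices are joined by exactly two Hamiltonian paths. Contracting it gives a cubic multigraph $G^*$ on $n-6$ vertices with $d(G^*)\le1$. By (8),
$$h(G)=2h(G^*)\le3B(n-5)=\tfrac34B(n),$$
a contradiction.

Thus $G$ contains $K_{3,3}^-$. Delete this copy and join its two outside neighbours, which are distinct, by an edge $f$. The resulting multigraph $G'$ has $n-6$ vertices, and
$$h(G',f)=\tfrac14h(G)=B(n-6).$$
The graph $G'-f$ is simple. If $f$ lay in a digon, (7) would give $h(G',f)\le B(n-8)<B(n-6)$. Hence $G'$ is simple.

If $n=12$, then $G'=K_{3,3}$, because the only other cubic graph on six vertices, the prism, has three Hamiltonian cycles.

If $n\ge18$, then $h(G')=h(G',f)=B(n-6)$. By induction, $G'$ is a necklace with all beads $K_{3,3}^-$, and $f$ lies in all its Hamiltonian cycles. No edge of $K_{3,3}^-$ lies on all four Hamiltonian paths between its degree-2 vertices. So $f$ is a link.

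In both cases, $G$ is a necklace with all beads $K_{3,3}^-$. ∎

## 5. Proof of Corollary 3

It suffices to list the Hamiltonian cycles through a given edge. Indeed, for adjacent edges $e,e'$, we can list those through $e$ and then those through $e'$ that avoid $e$.

Follow the proof of Proposition 6 recursively, lifting each cycle as soon as a recursive call produces it. In Case 4, list the perfect matchings of $G-e$ and test their complements. There are at most $B(n)$ of them by Lemma 5. They can be listed with polynomial delay and space by branching on edges and pruning with Edmonds' polynomial-time matching algorithm [2].

One change is needed. In Case 3 with $d(G_1-e)=2$, recurse only on $(G_2,e)$, and proceed symmetrically when $d(G_2-e)=2$. The output of this call includes every Hamiltonian cycle of $W$ through $e$. Each of these yields three cycles of $G_1$ that use a new edge, and all the required cycles of $G_1$ arise in this way.

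Give a call on $(G,e)$ the budget $B(|V(G)|+d(G-e))$. In every case, the budgets of its children sum to at most its own budget. By Proposition 6, each call outputs at most as many cycles as its budget. Hence the work on each level of the recursion is at most $B(n)\,n^{O(1)}$. There are at most $n/2$ levels, and only the current branch needs to be stored.

The necklaces show that the output can contain $B(n)$ cycles, so the running time is optimal up to the polynomial factor. ∎
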